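# Exact High Shear Rate Limit of the Viscosity of a Lennard-Jones Fluid at Constant Kinetic Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** The shear viscosity $\eta$ of a Lennard-Jones fluid with a stochastic dissipative (Langevin) thermostat is obtained analytically in the limit of high shear rate $\gamma$. For any finite number of atoms and any density $\rho$, the shear stress is proved to be bounded in terms of the kinetic temperature $T_\mathrm{k}$. If $T_\mathrm{k}$ is held between the reservoir temperature $T$ and $5T/3$, then $\gamma\eta\to\rho\sqrt{3T(T_\mathrm{k}-T)/2}$. The limiting structure is that of a two-dimensional equilibrium system, and it has no strings. For the infinite dilute gas, the Boltzmann equation is shown to give the thinning exponent 1 even with a deterministic thermostat, for which the standard closures give $4/3$.

## I. Introduction

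A simulation can show that the viscosity falls over the shear rates sampled, but it cannot show that the trend continues. For simple fluids the ultimate behavior has long been disputed. Erpenbeck found thinning accompanied by the ordering of atoms into strings [1]. Later studies with other thermostats found no strings, and in some cases thickening [2,3]. Homogeneous and boundary driven algorithms also differ in the non-linear regime [4], and new methods continue to appear [5].

Attard [6] addressed the problem with stochastic dissipative molecular dynamics (SDMD) simulations of 1000 Lennard-Jones atoms. He concluded that the fluid thins at constant kinetic temperature. He regarded the data as quantitative only for $\gamma\lesssim0.2$, because higher shear rates require a large thermostat parameter, which itself affects the viscosity.

Existing analysis does not settle the high shear rate regime. For many-particle Langevin dynamics, rigorous work has treated linear response [7] and the approach to a steady state with bounded forces [8]. Steady solutions of the thermostatted Boltzmann equation with hard potentials have been constructed for small shear rates [9]. Recent strong shear asymptotics concern the unthermostatted gas [10]. At arbitrary shear rate one has the second moment equations of Maxwell molecules [11], and the Bhatnagar-Gross-Krook (BGK) and Grad closures for other potentials [12–14]. With a deterministic thermostat these all give $\eta\propto\gamma^{-4/3}$.

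This paper establishes four results, with no closure and no expansion in the thermostat parameter.

1. In any finite cell, at any density, $\eta\le3\rho T_\mathrm{k}/(2\gamma)+{\cal O}(\gamma^{-15/14})$, uniformly in the thermostat parameter [Eq. (3.2)].
2. At fixed $T_\mathrm{k}>T>0$ the thinning exponent is exactly 1. For $T_\mathrm{k}\le5T/3$ the amplitude is obtained in closed form [Eqs (3.5) and (3.6)].
3. In the latter range the limiting structure and normal pressure are found [Eqs (3.9) and (3.10)].
4. For the infinite dilute gas the exponent is 1 for all $0\le T<T_\mathrm{k}$ [Eq. (3.11)]. This excludes the $4/3$ law for Lennard-Jones atoms.

These results are for a uniformly applied thermostat without the additional constraint of Ref. [6]. A weaker thinning bound is given for the constrained and boundary slab forms. The range of validity is discussed in the conclusion.

## II. Equations of Motion and Exact Relations

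### A. General Formulation

Consider $N$ atoms in a cell of volume $V=L_xL_yL_z$ with Lees-Edwards boundary conditions [15], and let $\rho=N/V$. In reduced units with $k_\mathrm{B}=1$, the pair potential is $u(r)=4(r^{-12}-r^{-6})$, cut and shifted at $R_\mathrm{cut}\ge2^{1/6}$. Each edge exceeds $2R_\mathrm{cut}$.

Write $f=-u'$ and ${\bf F}_{ij}=f(r_{ij}){\bf q}_{ij}/r_{ij}$, where ${\bf q}_{ij}=(x_{ij},y_{ij},z_{ij})$ is the nearest image separation. The force is repulsive for $r\le1$. For $\epsilon\le1$ and $r\ge\epsilon$ one has $|f(r)|\le48\epsilon^{-13}$.

In terms of the peculiar momenta ${\bf p}_i$, the continuous time SDMD equations are

$$
\begin{aligned}
d{\bf q}_i&=({\bf p}_i+\gamma z_i\hat{\bf x})\,dt,\\
d{\bf p}_i&=({\bf F}_i-\gamma p_{iz}\hat{\bf x}-\zeta{\bf p}_i)\,dt+\sqrt{2\zeta T}\,d{\bf B}_i .
\end{aligned}\tag{2.1}
$$

Here $\gamma,\zeta>0$, ${\bf F}_i=\sum_{j\ne i}{\bf F}_{ij}$, and the ${\bf B}_i$ are independent Brownian motions. The fluctuation-dissipation parameter of Ref. [6] is $\theta=2\zeta T$. The case $T=0$ is a deterministic constant friction thermostat.

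A steady state means a stationary solution in which atoms do not coincide and $|{\bf p}|^2=\sum_i|{\bf p}_i|^2$ and the $|f(r_{ij})|$ have finite averages. The offset of the sliding boundary is included in the state, which amounts to averaging over its period. Neither uniqueness nor homogeneity is assumed. The identities below all state that the drift of some function, as given by Itô's formula, averages to zero.

The kinetic temperature and the viscosity are

$$
T_\mathrm{k}=\frac{\langle|{\bf p}|^2\rangle}{3N},\qquad
\eta=\frac{-1}{\gamma V}\Big\langle\sum_ip_{ix}p_{iz}+W\Big\rangle,\qquad
W=\sum_{i<j}x_{ij}F_{ij,z}.\tag{2.2}
$$

The notation $\langle A;S\rangle$ means the average of $A$ times the indicator of $S$. The positive constants $C$ and $c$ may change from line to line. Unless stated otherwise they may depend on $N$, the cell, $R_\mathrm{cut}$, $T$, and an upper bound on $T_\mathrm{k}$, but not on $\gamma$ or $\zeta$.

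### B. Viscous Heating

The energy ${\cal H}=|{\bf p}|^2/2+\sum_{i<j}u(r_{ij})$ has drift

$$
-\gamma\Big(\sum_ip_{ix}p_{iz}+W\Big)-\zeta|{\bf p}|^2+3N\zeta T.\tag{2.3}
$$

Hence in every steady state

$$
\gamma\eta=3\rho a\,(T_\mathrm{k}-T),\qquad a\equiv\zeta/\gamma.\tag{2.4}
$$

This does not by itself imply thinning. The friction needed to hold $T_\mathrm{k}$ fixed could conceivably grow faster than $\gamma^2$, since friction drives the repulsive cores into each other.

### C. Equipartition at High Shear Rates

Without interactions, and with time in units of $1/\gamma$, one momentum has the generator

$$
{\cal A}_a=-p_z\partial_{p_x}-a\,{\bf p}\cdot\nabla_p+aT\nabla_p^2.\tag{2.5}
$$

For $a>0$ this is a stable Ornstein-Uhlenbeck process. Its stationary equation has a unique probability solution, the Gaussian with zero mean and non-zero covariances

$$
D_{yy}=D_{zz}=T,\qquad D_{xz}=-\frac{T}{2a},\qquad D_{xx}=T+\frac{T}{2a^2}.\tag{2.6}
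$$

This is the known collisionless limit of the kinetic theory of suspensions [14].

Weak convergence to this Gaussian need not imply convergence of the energy, because rare fast atoms can carry a finite share. To account for them, take a sequence of steady states at fixed $T$ along which $T_\mathrm{k}$ converges and $a$ tends to a finite positive limit. Suppose that

- (i) $\langle W\rangle\to0$, and
- (ii) the one-atom momentum distribution converges weakly to the Gaussian (2.6).

Along a subsequence the one-atom second moments tend to $D+E$. By Fatou's lemma the matrix $E$ is positive semi-definite, so $|E_{xz}|\le\operatorname{tr}E/2$. By (i), the energy balance (2.4) becomes

$$
-(D+E)_{xz}=a\,[\operatorname{tr}(D+E)-3T].
$$

The matrix $D$ satisfies this equation by itself, which leaves $-E_{xz}=a\operatorname{tr}E$. Therefore, in the limit,

$$
3T_\mathrm{k}=3T+\frac{T}{2a^2}+\operatorname{tr}E,
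\qquad\text{with }E=0\text{ or }a\le\tfrac12.\tag{2.7}
$$

For $T_\mathrm{k}>T>0$ it follows that

$$
a_*\le a\le\max\{a_*,\tfrac12\},\qquad
a_*\equiv\sqrt{\frac{T}{6(T_\mathrm{k}-T)}}.\tag{2.8}
$$

If $T_\mathrm{k}\le5T/3$, then $a_*\ge1/2$, so that $a=a_*$ and $E=0$.

### D. Force Sum Rule

The essential observation is that the $z$-components of Eq. (2.1) do not contain $\gamma$ explicitly. This yields a bound on the $z$-forces that holds at every shear rate. The construction resembles the method of planes [16], with the planes attached to the atoms. It is a periodic analogue of the interaction Morawetz identity for dispersive equations [17].

Let $\delta_\ell(z)\ge0$ be a smooth, even, $L_z$-periodic bump of unit mass per period, supported within a small distance $\ell$ of the origin. Let $h$ be the odd periodic function with $h'=\delta_\ell-1/L_z$. Then $|h|\le1/2$. With ${\bf p}_{ij}={\bf p}_i-{\bf p}_j$, define

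$$
X_i=\sum_{l=1}^Nh(z_i-z_l),\qquad
A=\sum_ip_{iz}X_i=\sum_{i<j}p_{ij,z}\,h(z_{ij}).
$$

Since $h$ has a periodic primitive, $A$ is the time derivative of a bounded function, and $\langle A\rangle=0$. The friction contributes $-\zeta A$ to the drift of $A$, and so it drops out of the average. What remains is

$$
\Big\langle\sum_{i<j}F_{ij,z}(X_i-X_j)\Big\rangle
+\Big\langle\sum_{i<j}\delta_\ell(z_{ij})\,p_{ij,z}^2\Big\rangle
=\frac1{L_z}\Big\langle\sum_{i<j}p_{ij,z}^2\Big\rangle
\le3\lambda NT_\mathrm{k},\tag{2.9}
$$

where $\lambda=N/L_z$. The inequality uses $\sum_{i<j}p_{ij,z}^2\le N|{\bf p}|^2$.

Label a pair so that $z_{ij}\ge0$. Then

$$
X_i-X_j=\sum_l\int_{z_j}^{z_j+z_{ij}}\delta_\ell(s-z_l)\,ds-\lambda z_{ij}.
$$

Every term of the sum is non-negative. If $z_{ij}\ge\ell$, the terms $l=i$ and $l=j$ are each at least $1/2$. Put $r_0=\min\{1,1/(2\lambda)\}$. The contribution of the pair to the first sum in Eq. (2.9) is then at least

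- $|F_{ij,z}|/2$, if $r_{ij}<r_0$ and $z_{ij}\ge\ell$;
- $-\lambda\ell\,|F_{ij,z}|$, if $r_{ij}<r_0$ and $z_{ij}<\ell$;
- $-48Nr_0^{-13}$, if $r_{ij}\ge r_0$.

Discard the second, non-negative, term of Eq. (2.9) and let $\ell\to0$ by dominated convergence. This gives

$$
\sum_{i<j}\big\langle|F_{ij,z}|\,;\,r_{ij}<r_0\big\rangle
\le\Lambda\equiv6\lambda NT_\mathrm{k}+48N^3r_0^{-13}.\tag{2.10}
$$

The bound does not involve $\gamma$, $\zeta$, or $T$. The same argument applies to the $y$-components.

It follows that $\langle|F_{ij,z}|\rangle\le C$, so the first term of Eq. (2.9) is bounded in modulus uniformly in $\ell$. Choosing $\delta_\ell\ge1/(2\ell)$ on $|z|\le\ell/2$, and then doubling $\ell$, gives

$$
\big\langle p_{ij,z}^2\,;\,|z_{ij}|\le\ell\big\rangle\le C\ell.\tag{2.11}
$$

### E. Dilute Gas

The infinite system at low density is described by the homogeneous Boltzmann equation. A steady solution is a probability distribution for one momentum, with $\langle|{\bf p}|^2\rangle=3T_\mathrm{k}$, such that

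$$
\gamma\langle{\cal A}_a\phi\rangle+\frac\rho2\langle\!\langle K\phi\rangle\!\rangle=0.\tag{2.12}
$$

This is required for $\phi=|{\bf p}|^2$ and for all smooth $\phi$ with bounded first and second derivatives. The double average is over independent ${\bf p}$ and ${\bf p}_*$, and

$$
K\phi=g\int_{b<R_\mathrm{cut}}d^2b\,
\big[\phi({\bf p}+{\bf J})+\phi({\bf p}_*-{\bf J})-\phi({\bf p})-\phi({\bf p}_*)\big].\tag{2.13}
$$

Here $g=|{\bf p}-{\bf p}_*|$ and $b$ is the impact parameter. The momentum transfer has magnitude $J=g\sin(\vartheta/2)$, with $\vartheta$ the deflection. The viscosity is $\eta=-\rho\langle p_xp_z\rangle/\gamma$, and Eq. (2.4) again holds.

Two properties of the scattering are needed. First, since $|f(r)|\le Cr^{-13}$, the small angle estimate gives $J\le g\min\{1,Cg^{-2}b^{-12}\}$. Integrating over $b$,

$$
g\int d^2b\,J^s\le C_s\,g^{s+2/3},\qquad s>1/6.\tag{2.14}
$$

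Second, with lengths measured in units of $g^{-1/6}$, the scattering tends at large $g$ to that of the pure $r^{-12}$ potential. For that potential the deflection runs continuously from $\pi$ to $0$. Hence for large $g$ the wide angle collisions, $\pi/3\le\vartheta\le2\pi/3$, contribute at least $cg^{2/3}$ to $g\int d^2b$.

## III. Results

### A. Shear Thinning

For $\epsilon\le r_0$, split $W=W_<+W_>$ according to whether $r_{ij}<\epsilon$ or $r_{ij}\ge\epsilon$. Since $|x_{ij}|\le r_{ij}$, Eq. (2.10) gives $\langle|W_<|\rangle\le\epsilon\Lambda$.

The truncated energy $U_\epsilon=\sum_{i<j}u(\max\{r_{ij},\epsilon\})$ is bounded and Lipschitz. At almost every time,

$$
\dot U_\epsilon=-\gamma W_>-\sum_{i<j,\;r_{ij}\ge\epsilon}{\bf F}_{ij}\cdot{\bf p}_{ij}.
$$

The left side averages to zero, and $\sum_{i<j}\langle|{\bf p}_{ij}|\rangle\le N^2\sqrt{3T_\mathrm{k}}$. Therefore

$$
|\langle W\rangle|\le\epsilon\Lambda+\frac{48N^2\sqrt{3T_\mathrm{k}}}{\gamma\,\epsilon^{13}}.\tag{3.1}
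$$

For $\gamma\ge1$ choose $\epsilon=r_0\gamma^{-1/14}$. The configurational shear stress then vanishes as $\gamma\to\infty$, which is condition (i) of §II C. Since $|\sum_ip_{ix}p_{iz}|\le|{\bf p}|^2/2$, every steady state satisfies

$$
\boxed{\;|\eta|\le\frac{3\rho T_\mathrm{k}}{2\gamma}
+\frac{r_0\Lambda+48N^2r_0^{-13}\sqrt{3T_\mathrm{k}}}{V\,\gamma^{15/14}}\;}\tag{3.2}
$$

At constant kinetic temperature the viscosity therefore tends to zero, however $\zeta$ and $T$ are varied with $\gamma$.

The argument extends to the other thermostats of Ref. [6]. Replace $-\zeta{\bf p}$ by any force with $|{\bf R}|\le\zeta_\mathrm{m}|{\bf p}|$, and allow any bounded noise amplitude. This covers a position dependent $\theta_i$, with $\zeta_\mathrm{m}=\max\theta/(2T)$. It also covers the constrained force, which is the orthogonal projection of the unconstrained one in the norm $\sum_i|{\bf R}_i|^2/\theta_i$.

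Equation (2.9) then acquires the term $\langle\sum_iR_{iz}X_i\rangle$, which increases $\Lambda$ by at most $\zeta_\mathrm{m}N^2\sqrt{3T_\mathrm{k}}$. With $\epsilon=r_0[\gamma(1+\zeta_\mathrm{m})]^{-1/14}$, the whole-cell viscosity (2.2) obeys

$$
|\eta|\le\frac{3\rho T_\mathrm{k}}{2\gamma}+C\,\frac{(1+\zeta_\mathrm{m})^{13/14}}{\gamma^{15/14}}.\tag{3.3}
$$

These variants therefore thin at constant $T_\mathrm{k}$ whenever $\zeta_\mathrm{m}=o(\gamma^{15/13})$.

### B. Asymptotic Viscosity

Return to Eq. (2.1) and fix $T_\mathrm{k}>T>0$. Equations (2.4) and (3.2) bound $a$ from above. For a lower bound, note that the pair forces cancel in the equation for $N^{-1/2}\sum_i{\bf p}_i$. This vector therefore has exactly the covariance (2.6). Its square is at most $|{\bf p}|^2$, and so $T/(2a^2)\le3NT_\mathrm{k}$.

It remains to verify condition (ii). This is done for any sequence with $\gamma\to\infty$, fixed $T>0$, bounded $T_\mathrm{k}$, and $a$ tending to a finite positive limit. The cell is compact and the mean kinetic energy is bounded, so a subsequence of steady states converges weakly to a probability distribution $\wp$.

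First, $\wp$ gives no weight to $z_{ij}=0$. Let $0\le\chi(z)\le1$ be smooth, equal to 1 for $|z|\le\ell/2$ and zero for $|z|\ge\ell$, with $|\chi'|\le C/\ell$. With $w=p_{ij,z}$, the drift of $-\chi(z_{ij})\cos w$ is

$$
-\chi'w\cos w+\chi\,(F_{iz}-F_{jz})\sin w+\zeta\chi\,(2T\cos w-w\sin w).
$$

By Eq. (2.10), the first two terms have averages of modulus at most $C/\ell$. The last bracket is at least $2T-(1+T)w^2$. With Eq. (2.11) this gives

$$
\operatorname{Prob}\big(|z_{ij}|<\ell/2\big)\le C\ell+\frac{C}{\ell\zeta}.\tag{3.4}
$$

Letting $\zeta=a\gamma\to\infty$ and then $\ell\to0$ proves the claim.

Next take the test function $\phi({\bf y},{\bf z})\psi({\bf p})$. Both factors are smooth and compactly supported, with $\phi\ge0$ supported where all $z_{ij}\ne0$. The forces are bounded on this support. Dividing the drift by $\gamma$ and passing to the limit gives

$$
\int d\wp\;\phi\sum_i{\cal A}_a^{(i)}\psi=0 .
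$$

The momentum marginal of $\phi\,d\wp$ thus solves the stationary equation of $N$ independent Ornstein-Uhlenbeck processes. It is therefore a multiple of the product of the Gaussians (2.6). By Eq. (3.4) the supports of such $\phi$ exhaust a set of full measure. Under $\wp$ the momenta are hence Gaussian and independent of $({\bf y},{\bf z})$, which establishes (ii).

Equation (2.8) now applies to every limit point of $a$. Inserting it into Eq. (2.4) gives

$$
\boxed{\;\lim_{\gamma\to\infty}\gamma\eta=\rho\sqrt{\tfrac32\,T\,(T_\mathrm{k}-T)},
\qquad T<T_\mathrm{k}\le\tfrac53T\;}\tag{3.5}
$$

The limit is independent of the size and shape of the cell. Since $E=0$, the directional kinetic temperatures tend to $T_x=3T_\mathrm{k}-2T$ and $T_y=T_z=T$. The required thermostat parameter is $\theta\sim2Ta_*\gamma$.

For $T_\mathrm{k}>5T/3$ the exponent is unchanged, and

$$
\rho\sqrt{\tfrac32T(T_\mathrm{k}-T)}\le\liminf_{\gamma\to\infty}\gamma\eta
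\le\limsup_{\gamma\to\infty}\gamma\eta\le\tfrac32\rho\,(T_\mathrm{k}-T).\tag{3.6}
$$

### C. Existence of the Steady States

It is now shown that any $T_\mathrm{k}$ strictly between $T$ and $5T/3$ can be maintained at all large $\gamma$. In this subsection only, the jump in the force at $R_\mathrm{cut}$ is smoothed over an arbitrarily narrow interval. This affects none of the preceding arguments. The Lyapunov function is adapted from Lu and Mattingly [18].

Fix $\gamma$ and $\zeta>\gamma/2$, on which the constants may for the moment depend. Let $k({\bf q})$ equal $|{\bf q}|$ for $|{\bf q}|\le1$, be constant beyond $R_\mathrm{cut}$, and be smooth away from the origin. Extend it periodically. Its Hessian is bounded below by $-C$, and $|z|\,|\nabla\nabla k|\le C$ for the nearest image. Define

$$
{\bf Y}_i=\sum_{l\ne i}\nabla k({\bf q}_{il}),\qquad Q=\sum_i{\bf p}_i\cdot{\bf Y}_i .
$$

For $r_{ij}\le1$, the pair itself contributes 2 to $\hat{\bf q}_{ij}\cdot({\bf Y}_i-{\bf Y}_j)$. By the Hessian bound, each other atom contributes at least $-Cr_{ij}$. The total is at least 1 for small $r_{ij}$, and all other pairs have bounded forces. Hence

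$$
\sum_i{\bf F}_i\cdot{\bf Y}_i\ge\sum_{i<j}|f(r_{ij})|-C.
$$

The rest of the drift of $Q$ is

$$
\sum_{i<j}{\bf p}_{ij}\cdot\nabla\nabla k\cdot({\bf p}_{ij}+\gamma z_{ij}\hat{\bf x})
-\sum_i(\gamma p_{iz}\hat{\bf x}+\zeta{\bf p}_i)\cdot{\bf Y}_i\ge-C(1+|{\bf p}|^2).
$$

In Eq. (2.3) the momentum terms are at most $-(\zeta-\gamma/2)|{\bf p}|^2$. Also, for any $\epsilon>0$, one has $\gamma|W|\le(\epsilon/2)\sum_{i<j}|f(r_{ij})|+C_\epsilon$. For small $\epsilon$, the function ${\cal E}={\cal H}-\epsilon Q+\mathrm{const.}\ge1+|{\bf p}|^2/4$ therefore satisfies

$$
\text{drift of }{\cal E}\;\le\;C-c\Big(|{\bf p}|^2+\sum_{i<j}|f(r_{ij})|\Big)\;\le\;C'-c'{\cal E}.\tag{3.7}
$$

Thus ${\cal E}\to\infty$, and its drift tends to $-\infty$, as atoms coincide or momenta diverge. By the Lyapunov criterion [19], solutions do not explode and a stationary solution exists. Equation (3.7) gives every stationary solution the finite averages required in §II A. The quadratic variation of ${\cal E}$ grows at a rate of at most $C{\cal E}$, so Itô's formula also gives $\langle{\cal E}^2\rangle\le C$. These bounds are locally uniform in $\zeta>\gamma/2$.

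Choose $1/2<a_1<a_*<a_2$, where $a_*$ corresponds to the desired kinetic temperature. Consider the pairs consisting of an $a\in[a_1,a_2]$ and a stationary distribution at that $a$. They form a compact set, by the moment bound and the continuous dependence of solutions on $\zeta$ and on initial data. The set is connected, because the distributions at each $a$ form a non-empty convex set. The bound on $\langle{\cal E}^2\rangle$ makes $T_\mathrm{k}$ continuous on it.

Now let $\gamma\to\infty$ at $a=a_j$. Equations (2.4) and (3.2) give

$$
a_j(T_\mathrm{k}-T)\le\tfrac12T_\mathrm{k}+C(1+T_\mathrm{k})\gamma^{-1/14},
$$

where $C$ is independent of $\gamma$ and $T_\mathrm{k}$. Hence $T_\mathrm{k}$ stays bounded, and §III B and Eq. (2.7) show that it tends to $T[1+1/(6a_j^2)]$. The two limits lie on either side of the desired value, which is therefore attained for every large $\gamma$.

### D. Structure and Pressure

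Let $T<T_\mathrm{k}\le5T/3$, and let $\wp$ be a limit as in §III B. Take the test function $\phi({\bf y},{\bf z})e^{2\pi inx_{ij}/L_x}$, with $\phi$ supported in $0<|z_{ij}|<L_z/2$. Its drift divided by $\gamma$ is $2\pi inz_{ij}/L_x$ times the function itself, plus ${\cal O}(|{\bf p}|/\gamma)$. All Fourier coefficients with $n\ne0$ therefore vanish in the limit. Given the transverse positions, each such $x_{ij}$ is uniformly distributed.

Define the transverse separation and the streamwise averaged potential,

$$
b_{ij}=\sqrt{y_{ij}^2+z_{ij}^2},\qquad
\bar u(b)=\frac1{L_x}\int dx\;u\big(\sqrt{x^2+b^2}\big),\qquad
\bar U=\sum_{i<j}\bar u(b_{ij}).
$$

Let $\Omega$ be the set of transverse configurations with all $b_{ij}>0$. It is connected, and it has full measure by Eq. (3.4).

For smooth $\phi$ compactly supported in $\Omega$, the function ${\bf p}\cdot\nabla\phi=\dot\phi$ has zero average. The friction again drops out of its averaged drift, which leaves

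$$
\langle{\bf p}\cdot\nabla\nabla\phi\cdot{\bf p}+{\bf F}\cdot\nabla\phi\rangle=0.
$$

Since $E=0$, the quantity $|{\bf p}|^2$ is uniformly integrable. The forces are bounded on the support of $\phi$ and continuous $\wp$-almost everywhere. One may therefore pass to the limit and average over the momenta and the $x_{ij}$:

$$
\int d\wp\,\big(T\nabla^2\phi-\nabla\bar U\cdot\nabla\phi\big)=0.\tag{3.8}
$$

A measure that solves such an equation with locally bounded drift has a density in the Sobolev space $W^{1,q}_\mathrm{loc}$ for every finite $q$ [20]. Writing this density as $\psi e^{-\bar U/T}$ gives $\int e^{-\bar U/T}\nabla\psi\cdot\nabla\phi=0$. The standard choice $\phi=\chi^2/(1+\psi)$ and the Cauchy-Schwarz inequality yield

$$
\int\chi^2\,|\nabla\ln(1+\psi)|^2e^{-\bar U/T}\le4\int|\nabla\chi|^2e^{-\bar U/T}.
$$

Let $\chi$ rise from 0 to 1 as $\min b_{ij}$ goes from $\ell$ to $2\ell$. Because $\bar u(b)\ge cb^{-11}-C$, the right side vanishes as $\ell\to0$. Hence $\psi$ is constant, and

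$$
\wp({\bf y},{\bf z})=Z^{-1}e^{-\bar U/T}.\tag{3.9}
$$

This is a two-dimensional equilibrium distribution at the reservoir temperature. No two atoms share a streamline, and the streamwise separations are uniform. There are thus no strings in the limit, although the transverse positions may themselves be ordered.

Pairs with $r_{ij}<\epsilon$ contribute at most $C\epsilon$ to the $yy$ and $zz$ virials, by Eq. (2.10). The other pairs give bounded terms. The normal pressures therefore converge, and

$$
\lim_{\gamma\to\infty}\frac{P_{yy}+P_{zz}}2
=\rho T-\frac1{2V}\int d\wp\sum_{i<j}b_{ij}\,\bar u'(b_{ij}).\tag{3.10}
$$

This limit does depend on the system size. In a cube of side $L$ one has $-b\bar u'(b)\ge(cb^{-11}-C)/L$, with constants that depend only on $R_\mathrm{cut}$. Divide the cross section into $\lfloor\sqrt{N/2}\rfloor^2$ equal squares. At least $N/2$ pairs share a square, and these have $b_{ij}\le C(\rho L)^{-1/2}$. The pressure (3.10) is thus at least $c\rho^{13/2}L^{9/2}-C\rho^2L^2$, which diverges with $L$.

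### E. Dilute Gas

In this subsection the constants depend only on $R_\mathrm{cut}$. It will be shown that every steady solution of Eq. (2.12) with $a>0$ and $0\le T<T_\mathrm{k}$ satisfies

$$
\boxed{\;\frac{c\,\rho\,(T_\mathrm{k}-T)}{\gamma}\le\eta\le\frac{3\rho T_\mathrm{k}}{2\gamma}
\qquad\text{for }\gamma\ge C\rho\max\{1,T_\mathrm{k}\}^{1/3}\;}\tag{3.11}
$$

The upper bound is immediate. By Eq. (2.4), the lower bound is the statement $a\ge c$. The mechanism is that shear accelerates the fast atoms and collisions multiply them, much as in a runaway electron avalanche [21]. Only a friction of order $\gamma$ can hold their number steady.

#### 1. Presence of Fast Atoms

The support of a steady solution is unbounded, by the usual spreading argument of kinetic theory. A non-negative test function that vanishes near the support leaves only the gain term in Eq. (2.12), and this must be zero. The scattering is continuous near $b=0$, so nearly head-on collisions map the support into itself.

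Linear test functions give $\langle{\bf p}\rangle=0$, so the support has at least two points. For any two, ${\bf p}$ and ${\bf p}_*$, it contains small circles about ${\bf p}$ on the sphere with diameter ${\bf p}{\bf p}_*$. In particular it does not lie on a line.

If the support were bounded, one could take ${\bf p}$ of maximal modulus and ${\bf p}_*$ off the line through $0$ and ${\bf p}$. The sphere would then cut the sphere of radius $|{\bf p}|$ transversally at ${\bf p}$. The circles would contain points of larger modulus, which is a contradiction.

Now let $\kappa$ be a small constant, to be fixed below. Define $v_0$ by $\rho v_0^{2/3}=\kappa\gamma$, and put ${\bf w}={\bf p}/v_0$. The condition on $\gamma$ in Eq. (3.11) makes $v_0$ as large, and $\tau\equiv\langle|{\bf w}|^2\rangle$ as small, as required. Equation (2.12) becomes

$$
\Big\langle-w_z\partial_{w_x}\phi-a\,{\bf w}\cdot\nabla\phi+\frac{aT}{v_0^2}\nabla^2\phi\Big\rangle
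+\frac\kappa2\langle\!\langle K\phi\rangle\!\rangle=0.\tag{3.12}
$$

Here $T/v_0^2\le\tau$. The operator $K$ has been divided by $v_0^{2/3}$, and it obeys both estimates of §II E with $g$ and $J$ in the new units.

#### 2. Multiplication by Collisions

Take $\phi=G(w_z)$, where $G\ge0$ is smooth, vanishes for $|w_z|\le1$, and equals $|w_z|^{1/2}$ for $|w_z|\ge2$. This function is both Lipschitz and Hölder continuous with exponent $1/2$. There are three classes of pairs.

(a) If $|{\bf w}|,|{\bf w}_*|\le1$, then $KG\ge0$.

(b) Suppose that $|{\bf w}_*|\le1<|{\bf w}|$. The outgoing $z$-components $\alpha$ and $\beta$ obey $\alpha+\beta=w_z+w_{*z}$. The bracket in Eq. (2.13) is therefore at least

$$
|\alpha|^{1/2}+|\beta|^{1/2}-|\alpha+\beta|^{1/2}-C
\;\ge\;(2-\sqrt2)\min\{|\alpha|,|\beta|\}^{1/2}-C.
$$

It is also at least $-CJ$, and hence at least $-CJ^{1/4}$.

For a wide angle collision, each of $\alpha-w_{*z}$ and $\beta-w_{*z}$ has the form $g(A_0+A_1\cos\varphi)$, where $\varphi$ is the azimuth and $|A_0|+|A_1|\ge1/4$. Each exceeds $cg$ in modulus for at least three quarters of the azimuths, so both do for at least half. With Eq. (2.14), this gives $KG\ge cg^{7/6}-Cg^{11/12}$ for large $g$.

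One can thus fix $M>1$ such that $KG\ge c|{\bf w}|^{7/6}$ for $|{\bf w}|>M$. For $|{\bf w}|\le M$ one has $KG\ge-C$, and $KG\ge0$ unless $|w_z|>1$.

(c) If $|{\bf w}|,|{\bf w}_*|>1$, then $KG\ge-Cg^{7/6}\ge-C|{\bf w}|^{7/6}|{\bf w}_*|^{7/6}$. Again $KG\ge0$ unless one of the incoming $z$-components exceeds 1 in modulus.

Define

$$
I=\big\langle|{\bf w}|^{7/6};\,|{\bf w}|>M\big\rangle,\qquad
m=\operatorname{Prob}\big(|{\bf w}|\le M,\;|w_z|>1\big).
$$

One has $0<I<\infty$, by the unbounded support and the finite energy. Also $\operatorname{Prob}(|{\bf w}_*|\le1)\ge1-\tau$ and $\langle|{\bf w}_*|^{7/6};|{\bf w}_*|>1\rangle\le\tau$. In Eq. (3.12) the shear term vanishes, and the thermostat terms have modulus at most $Ca(I+m)$. Adding the three classes gives

$$
\kappa\big[(c-C\tau)I-Cm\big]\le Ca\,(I+m).\tag{3.13}
$$

#### 3. Acceleration by Shear

It remains to show that $m$ is small compared with $I$. Put

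$$
\psi=w_z-\tfrac12-\tfrac14\tanh w_x,\qquad S=\{\psi>0\},
$$

so that $\{w_z>1\}\subset S\subset\{w_z>1/4\}$. Take $\phi=\Phi(\psi)$, with $\Phi(0)=0$ and $\Phi'(t)=\chi(t)/(1+t)^2$. Here $\chi$ is smooth and non-decreasing, zero for $t\le0$ and 1 for $t\ge\ell$.

Then $0\le\phi\le1$, and $\phi$ vanishes outside $S$. Uniformly in $\ell$,

$$
|\nabla\phi|\le C\,1_S,\qquad\nabla^2\phi\ge-C\,1_S,\qquad
K\phi\ge-Cg^{7/6}\big[1_S({\bf w})+1_S({\bf w}_*)\big].
$$

The last inequality is Eq. (2.14) with $s=1/2$. For ${\bf w}\in S$, the average of $g^{7/6}$ over ${\bf w}_*$ is at most $C|{\bf w}|^{7/6}$. Inserting these bounds into Eq. (3.12) and letting $\ell\to0$ gives

$$
\Big\langle\frac{w_z\operatorname{sech}^2w_x}{4(1+\psi)^2};\,S\Big\rangle
\le C(a+\kappa)\big\langle|{\bf w}|^{7/6};\,S\big\rangle .
$$

Let $m_S$ be the probability of $S\cap\{|{\bf w}|\le M\}$. The left side is at least $cm_S$, and the right side is at most $C(a+\kappa)(m_S+I)$.

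If $a\le\kappa$ and $\kappa$ is small, it follows that $m_S\le C\kappa I$. The same holds under ${\bf w}\to-{\bf w}$, so $m\le C\kappa I$. Fix $\kappa$, and then the bound on $\tau$, so small that the bracket in Eq. (3.13) is at least $cI/2$. Dividing by $I$ gives $a\ge c'\kappa$. In all cases, therefore, $a\ge\min\{1,c'\}\kappa$, which proves Eq. (3.11).

Finally, let $\gamma/\rho\to\infty$ at fixed $T_\mathrm{k}>T>0$. Equation (3.11) keeps $a$ in a compact subset of $(0,\infty)$. For compactly supported $\phi$, the collision term of Eq. (2.12) divided by $\gamma$ tends to zero. Condition (ii) follows, and there is no $W$. Hence Eqs (3.5) and (3.6) also hold for the dilute gas.

## IV. Discussion and Conclusions

The conclusions concern two systems, the finite periodic cell and the infinite dilute gas.

For the finite cell, the thinning observed in Ref. [6] is proved to be the ultimate behavior at every density. Any thickening at constant kinetic temperature under Eq. (2.1) must eventually reverse, since $\eta\to0$. The reason is the sum rule (2.9), which bounds the transverse forces by the kinetic energy however strong the shear or the friction. The limiting stress (3.5) is that of an ideal gas, even though the limiting structure (3.9) is strongly correlated.

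The limiting viscosity does not depend on the system size, but the limiting pressure does. The distribution (3.9) is translation invariant and has a flat density profile. The peaked profiles in Ref. [6] were obtained with a constraint that involves laboratory frame momenta and so singles out the plane $z=0$.

For the dilute gas, the bounds (3.11) hold once the shear rate exceeds a fixed multiple of the density at given $T_\mathrm{k}$. At low density this is compatible with $\gamma\ll\sqrt{T_\mathrm{k}}$, which the Boltzmann description requires. At $T=0$ the BGK and Grad closures predict that the stress decays as $\gamma^{-1/3}$, whereas in every steady solution it stays bounded away from zero. These closures assign a single collision rate to all atoms, and so they miss the fast atoms, with speeds of order $(\gamma/\rho)^{3/2}$, whose collision rate is comparable with the shear rate.

There are three main limitations. First, the finite cell results take $\gamma\to\infty$ at fixed $N$. The constant in Eq. (3.2) is far too large to constrain the data of Ref. [6] at $\gamma\le3$, and the viscosity is not shown to decrease monotonically. The divergence of the pressure (3.10) with $L$ shows that some growth of the constants with system size is unavoidable. The dense fluid with the thermodynamic limit taken first remains an open problem.

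Second, the results are for a thermostat that acts relative to the applied linear profile. They do not exclude thickening with profile-unbiased or configurational thermostats [2,3]. For the constrained and slab forms only Eq. (3.3) has been established.

Third, the existence of steady states at a prescribed kinetic temperature has been proved only for the finite cell, with a smoothed cut-off and $T<T_\mathrm{k}<5T/3$. Elsewhere the statements apply to whichever steady states exist. The exact amplitude is not determined for $T_\mathrm{k}>5T/3$. For the dilute gas, Eq. (3.11) shows that Eq. (3.5) cannot extend to arbitrarily small $T/T_\mathrm{k}$. There $E\ne0$, and a finite part of the energy is carried by a vanishing fraction of the atoms.
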